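\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\e}{\varepsilon}
\newcommand{\C}{\mathbf{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\iy}{\infty}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\tr}{Tr}
\renewcommand{\P}{\mathbf{P}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Purifying random tensor networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the entanglement of purification of random tensor network states. Consider an arbitrary graph with bond dimension $D$, and two boundary regions whose union has a unique minimal cut. We show that, with high probability, their entanglement of purification is $w\log D+O(1)$, where $w$ is the minimal cross section of the entanglement wedge. This proves the conjecture $E_P=E_W$ for these states. The regularized entanglement of purification has the same value. The proof relies on the realignment of a suitably centered network.
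\end{abstract}

\maketitle

\section*{Introduction}

The entanglement of purification $E_P$ of a bipartite state is the least entanglement of a pure state from which it can be obtained by discarding local subsystems \cite{thld}. Umemoto and Takayanagi \cite{ut} and Nguyen, Devakul, Halbasch, Zaletel and Swingle \cite{ndhzs} conjectured that for holographic states it equals a geometric quantity, the entanglement wedge cross section $E_W$. Geometry suggests a purification which achieves $E_W$. The difficulty is to show that no other purification does better.

The conjecture has a precise form for random tensor networks, the standard finite-dimensional model of holographic states \cite{hnqtwy}. Akers, Faulkner, Lin and Rath \cite{aflr} proved it for a class of networks, by comparing $E_P$ with a R\'enyi reflected entropy. Their lower bound does not reach $E_W$ in general. In this paper we prove the conjecture for every network in which the entanglement wedge is unique, with an error which stays bounded as the bond dimension grows. The result also holds for the regularization $E_P^\iy$, which is the quantity with an operational meaning.

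Already a single tensor gives an instructive example. Take a random state on $\C^d\otimes\C^d$ induced by an environment of dimension $td^2$, with $t$ small and fixed. Its mutual information is bounded independently of $d$. We show that preparing many copies of it, with negligible communication, nevertheless consumes almost $\log_2 d$ ebits per copy, the largest possible amount.

Our method comes from the work of Aubrun and Nechita \cite{an} on the realignment criterion. They subtract from a Wishart matrix its expectation before realigning it, and observe that this removes from the Wick expansion all permutations with a fixed point. We perform this subtraction at every vertex of the wedge. The operator norm of the resulting realigned matrix is then controlled by the cross section. On the other hand, we show that a weakly entangled purification forces many copies of the state to be close to an operator whose realignment has small trace norm. The theorem follows by pairing these two facts.

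The main result, Theorem \ref{thm:main}, is stated in Section \ref{sec:setting}. Section \ref{sec:norms} states the random matrix estimates we need (Theorem \ref{thm:norms}), and Section \ref{sec:deduction} deduces the main result from them. Sections \ref{sec:permutations} and \ref{sec:moments} contain the combinatorial tools and the moment formulas, which are used in Section \ref{sec:proof-norms} to prove Theorem \ref{thm:norms}. Section \ref{sec:induced} is about random induced states.

\section{Setting and statement of the results}
\label{sec:setting}

\subsection{Purifications and realignment}

Hilbert spaces are finite-dimensional, logarithms are natural, and $\|\cdot\|_p$ is the Schatten $p$-norm. We write $S$ for the von Neumann entropy. For a state $\rho$ on $\cH_A\otimes\cH_B$, set
\[ E_P(\rho)=\inf_\psi S(\psi_{AA'}),\qquad E_P^\iy(\rho)=\inf_{k\geq1}\frac1k E_P(\rho^{\otimes k}). \]
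Here $\psi$ runs over the pure states on $AA'BB'$ whose marginal $\psi_{AB}$ is $\rho$, and the dimensions of $A'$ and $B'$ are arbitrary. The quantity $E_P^\iy$ is the entanglement needed per copy to prepare $\rho^{\otimes k}$, with vanishing error, by local operations and $o(k)$ communication \cite{thld}. One cannot take for granted that $E_P^\iy=E_P$; see \cite{cw,bn} on non-additivity.

The realignment \cite{chenwu,rud} of an operator $Z$ on $\cH_A\otimes\cH_B$ is the matrix with entries $(Z^R)_{aa',bb'}=Z_{ab,a'b'}$. We use three immediate properties.
\begin{enumerate}
\item Realignment preserves the Hilbert--Schmidt inner product. Hence, for Hermitian $Z$ and $\sigma$,
\begin{equation}\label{eq:duality} |\tr Z\sigma|\leq\|Z^R\|_\iy\|\sigma^R\|_1 .\end{equation}
\item If $M$ acts on $\cH_A$ and $M'$ on $\cH_B$, then $(M\otimes M')^R$ has rank at most one and norm $\|M\|_2\|M'\|_2$.
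\item If $Z_j$ acts on $A_jB_j$, then for the cut $A_1A_2:B_1B_2$ one has $\|(Z_1\otimes Z_2)^R\|_\iy=\|Z_1^R\|_\iy\|Z_2^R\|_\iy$.
\end{enumerate}

\subsection{Random tensor networks}

A \emph{network} is a finite multigraph without loops, whose vertices are divided into \emph{terminals} and \emph{bulk vertices}. Let $\cE$ be its set of edges and $\cV$ its set of bulk vertices. Every edge carries the space $\C^D$, and a terminal $t$ carries the tensor product $\cH_t$ of the spaces of its edges. Unequal bond dimensions can be modelled by parallel edges. Every $v\in\cV$ carries a tensor $T_v$ with one index for each edge at $v$. The entries of all these tensors are independent standard complex Gaussian variables. For $i\in[D]^\cE$, let $i_x$ be the restriction of $i$ to the edges at the vertex $x$. The vector of the network is
\[ \Psi=D^{-|\cE|/2}\sum_{i\in[D]^\cE}\ \prod_{v\in\cV}T_v(i_v)\ \bigotimes_{t}e_{i_t}\ \in\ \bigotimes_t\cH_t . \]

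We fix a network with three terminals $A,B,C$ and $n\geq1$ bulk vertices, each of which is joined by a path to some terminal. The state we study is
\[ \rho=\frac{\tr_C\Psi\Psi^*}{\|\Psi\|^2}. \]
Its distribution is unchanged if the $T_v$ are replaced by Haar-distributed unit vectors. The letter $K$ denotes constants which depend only on the graph and may vary from line to line.

For $U\subset\cV$, let $\partial U$ be the set of edges with exactly one end in $U\cup\{A,B\}$, and let $c=\min_U|\partial U|$. A set $U$ with $|\partial U|=c$ is an \emph{entanglement wedge}. Since $U\mapsto|\partial U|$ is submodular, there is a smallest wedge $U_-$ and a largest wedge $U_+$. The \emph{cross section} $w(U)$ is the least number of edges needed to separate $A$ from $B$ in the subgraph induced on $U\cup\{A,B\}$. We put $w_\pm=w(U_\pm)$. When the wedge is unique, we write $w$ for this common value. The conjecture then states that $E_P(\rho)=(w+o(1))\log D$.

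To our knowledge, the following are the closest earlier results.
\begin{enumerate}
\item Every state satisfies $E_P\geq\frac12S_R^{(2)}$, where $S_R^{(2)}$ is the R\'enyi entropy of order $2$ of the system $AA'$ in the canonical purification. This proves the conjecture for the networks in which $\frac12S_R^{(2)}\sim w\log D$ \cite{aflr}.
\item For a single tensor, the conjecture follows from the estimates of Hayden, Leung and Winter \cite{hlw} on the entanglement of formation, which is a lower bound on $E_P$. Their net argument concerns one copy of the state and does not bound $E_P^\iy$.
\end{enumerate}
For example, join one bulk vertex to $A,B,C$ by $2,2,3$ edges, so that $w=2$. The canonical purification has squared overlap of order $1/D$ with the vectorized identity, which is a product vector for the cut $AA':BB'$. Therefore $\frac12S_R^{(2)}\leq\log D+O(1)$, and (1) gives at most half of the conjectured value. With two such vertices side by side, neither (1) nor (2) gives the conjecture.

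Our main result has no restriction on the graph.

\begin{theorem}\label{thm:main}
For every $D\geq K$, with probability at least $1-K/D$,
\[ w_-\log D-K\ \leq\ E_P^\iy(\rho)\ \leq\ E_P(\rho)\ \leq\ w_+\log D+1 .\]
In particular, if the entanglement wedge is unique, then both $E_P(\rho)$ and $E_P^\iy(\rho)$ equal $w\log D+O(1)$.
\end{theorem}

If $w_-<w_+$, the cross section is itself ambiguous, and we do not determine where $E_P$ lies between the two bounds.

\section{Norm of a centered realigned network}
\label{sec:norms}

A set $U\subset\cV$ splits the network in two. The \emph{inner network} is obtained by merging $(\cV\setminus U)\cup\{C\}$ into a single terminal $F$ and deleting the resulting loops. We view its vector as a linear map
\[ V_U:(\C^D)^{\otimes\partial U}\to\cH_A\otimes\cH_B .\]
The \emph{outer network} is obtained by merging $U\cup\{A,B\}$ instead, and gives a map $V_U':(\C^D)^{\otimes\partial U}\to\cH_C$. By definition,
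\begin{equation}\label{eq:split} \Psi=D^{|\partial U|/2}\sum_{i\in[D]^{\partial U}}V_Ue_i\otimes V_U'e_i .\end{equation}

For $J\subset\cV$, let $\E_J$ denote integration over the tensors $(T_v)_{v\in J}$ only. We define two Hermitian operators on $\cH_A\otimes\cH_B$ by
\[ \omega=V_{U_-}V_{U_-}^*,\qquad \omega^\circ=\prod_{v\in U_-}(1-\E_{\{v\}})\,\omega=\sum_{J\subset U_-}(-1)^{|J|}\E_J\omega .\]
When the wedge is a single vertex, $\omega^\circ$ is the centered Wishart matrix of \cite{an}. Realigned networks without centering were studied in \cite{mrw}. Centering matters here, because the terms $\E_J\omega$ can produce much larger singular values in $\omega^R$. The next theorem shows that these terms are nevertheless negligible \emph{before} realignment.

\begin{theorem}\label{thm:norms}
Let $\theta=1/(4n)$. For $D\geq K$, the following hold with probability at least $1-K/D$.
\begin{enumerate}
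\item $\|(\omega^\circ)^R\|_\iy\leq KD^{-c/2-w_-}$.
\item $\|\omega-\omega^\circ\|_\iy\leq KD^{-c-1}$.
\item $\|\rho\|_\iy\leq KD^{-c}$.
\item $\|D^cV^*V-\Id\|_\iy\leq D^{-\theta}$ for $V=V_{U_-}$ and for $V=V'_{U_+}$.
\end{enumerate}
\end{theorem}

Parts (3) and (4) are versions of the familiar min-cut formula and isometry property of random networks \cite{hnqtwy}. We prove them in the form we need.

\section{From realignment to purifications: proof of Theorem \ref{thm:main}}
\label{sec:deduction}

If $\rho$ has a purification of Schmidt rank $r$, then $\rho^R$ has rank at most $r^2$ (see e.g.\ \cite{dspc}). This fact is not stable under perturbation, so it says nothing about entropies. We start with a stable substitute, valid for every state.

\begin{lemma}\label{lem:smoothing}
Let $\psi$ be a purification on $AA'BB'$ of a state $\rho$, and let $\eta>0$. There are operators $\sigma_l\geq0$ with $\tr\sigma_l\leq1$ such that $\|\sigma_l-\rho^{\otimes l}\|_1\to0$ as $l\to\iy$, and
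\[ \frac1l\log\|\sigma_l^R\|_1\leq S(\psi_{AA'})-\frac12S(\rho)+2\eta .\]
\end{lemma}

\begin{proof}
Write $\psi^{\otimes l}=\sum_i\sqrt{\lambda_i}\,f_i\otimes g_i$ for the Schmidt decomposition along the cut $(AA')^l:(BB')^l$. Put
\[ r=e^{l(S(\psi_{AA'})+\eta)},\qquad r_1=e^{l(S(\psi_{A'})-\eta)},\qquad r_2=e^{l(S(\psi_{B'})-\eta)} .\]
Let $I=\{i:\lambda_i\geq1/r\}$. Let $\Pi_1$ be the spectral projection of $\psi_{A'}^{\otimes l}$ on $[0,1/r_1]$, and $\Pi_2$ that of $\psi_{B'}^{\otimes l}$ on $[0,1/r_2]$. Define
\[ \phi=\sum_{i\in I}\sqrt{\lambda_i}\,\Pi_1f_i\otimes\Pi_2g_i,\qquad \sigma_l=\tr_{(A'B')^l}\phi\phi^* .\]
The vector $\phi$ is obtained by applying three orthogonal projections to $\psi^{\otimes l}$. By the law of large numbers, each of them moves $\psi^{\otimes l}$ by $o(1)$. Hence $\|\phi\|\leq1$ and $\|\phi-\psi^{\otimes l}\|\to0$, which gives the first assertions.

View $\Pi_1f_i$ as a matrix $M_i$ with rows indexed by $A^l$ and columns by $(A')^l$. In the same way, view $\Pi_2g_i$ as a matrix $N_i$. Then
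\[ \sigma_l=\sum_{i,j\in I}\sqrt{\lambda_i\lambda_j}\;M_iM_j^*\otimes N_iN_j^* .\]
For $i,j\in I$ we have $\sqrt{\lambda_i\lambda_j}\leq r\lambda_i\lambda_j$. The triangle and Cauchy--Schwarz inequalities give
\[ \|\sigma_l^R\|_1\leq r\Big(\sum_{i,j}\lambda_i\lambda_j\|M_iM_j^*\|_2^2\Big)^{1/2}\Big(\sum_{i,j}\lambda_i\lambda_j\|N_iN_j^*\|_2^2\Big)^{1/2},\]
where the sums now run over all indices. The matrix $\sum_i\lambda_iM_i^*M_i$ is the transpose of $\Pi_1\psi_{A'}^{\otimes l}\Pi_1$. Therefore
\[ \sum_{i,j}\lambda_i\lambda_j\|M_iM_j^*\|_2^2=\tr\Big(\sum_i\lambda_iM_i^*M_i\Big)^2\leq\frac1{r_1},\]
and likewise the second sum is at most $1/r_2$. So $\|\sigma_l^R\|_1\leq r/\sqrt{r_1r_2}$. It remains to use $S(\psi_{A'})+S(\psi_{B'})\geq S(\psi_{A'B'})=S(\rho)$.
\end{proof}

By duality, we obtain a lower bound on $E_P^\iy$ which involves only one copy of the state.

\begin{proposition}\label{prop:criterion}
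Let $P$ be the projection onto the support of a bipartite state $\rho$, and let $X,Y$ be Hermitian operators with $P\leq X+Y$. Suppose that
\[ \|X\|_\iy\leq a,\qquad\|Y\|_\iy\leq b,\qquad\|X^R\|_\iy\leq x,\qquad\|Y^R\|_\iy\leq y,\]
where $0<b\leq a$ and $0<x\leq y$. If $\e\in(0,1)$ satisfies $2a^{1-\e}b^\e<1$, then
\[ E_P^\iy(\rho)\geq\frac12S(\rho)-\log(2x)-\e\log\frac yx .\]
\end{proposition}

\begin{proof}
Fix $k$, a purification $\psi$ of $\rho^{\otimes k}$, and $\eta>0$. Let $\sigma_l$ be given by Lemma \ref{lem:smoothing} applied to $\rho^{\otimes k}$, and put $L=kl$. Then $\tr P^{\otimes L}\sigma_l\to1$. Since $0\leq P\leq X+Y$,
\[ P^{\otimes L}\leq(X+Y)^{\otimes L}=\sum_{J\subset[L]}Z_J,\]
where $Z_J$ has the factor $Y$ at the positions in $J$ and the factor $X$ elsewhere.

If $|J|\geq\e L$, then $|\tr Z_J\sigma_l|\leq\|Z_J\|_\iy\leq(a^{1-\e}b^\e)^L$. If $|J|<\e L$, then \eqref{eq:duality} gives $|\tr Z_J\sigma_l|\leq(x^{1-\e}y^\e)^L\|\sigma_l^R\|_1$. There are $2^L$ terms, so
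\[ 1-o(1)\leq(2a^{1-\e}b^\e)^L+(2x^{1-\e}y^\e)^L\|\sigma_l^R\|_1 .\]
The first term on the right tends to $0$. Taking logarithms, dividing by $L$ and letting $l\to\iy$, we find
\[ 0\leq\log(2x^{1-\e}y^\e)+\frac1kS(\psi_{AA'})-\frac12S(\rho)+\frac{2\eta}k .\]
Since $\eta$, $\psi$ and $k$ are arbitrary, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We work on the event of Theorem \ref{thm:norms}, with $D$ large.

We begin with the lower bound. By \eqref{eq:split}, the support of $\rho$ is contained in the range of $\omega$. By part (4), the nonzero eigenvalues of $D^c\omega$ lie in $[1/2,3/2]$. Hence the operators
\[ X=2D^c\omega^\circ,\qquad Y=2D^c(\omega-\omega^\circ) \]
satisfy $P\leq X+Y$ and $\|X+Y\|_\iy\leq3$. By part (2), we can apply Proposition \ref{prop:criterion} with $b=D^{-1/2}$ and $a=4$. By part (1), we can take $x=KD^{c/2-w_-}$ with $K\geq1$. In particular $x\geq D^{-|\cE|}$. Since $\|Y^R\|_\iy\leq\|Y\|_2\leq D^{|\cE|}$, we can take $y=xD^{2|\cE|}$.

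Choose $\e=5/\log D$, so that $2a^{1-\e}b^\e\leq8e^{-5/2}<1$. Part (3) gives $S(\rho)\geq c\log D-K$. Therefore
\[ E_P^\iy(\rho)\geq\frac c2\log D-\Big(\frac c2-w_-\Big)\log D-10|\cE|-K,\]
which is the announced lower bound.

For the upper bound we use the geometric purification, as in \cite{ut,ndhzs}. Let $V=V_{U_+}$, and let $M$ be the transpose of $D^c(V'_{U_+})^*V'_{U_+}$. By \eqref{eq:split}, $\rho$ is proportional to $VMV^*$. Thus $VM^{1/2}$, viewed as a vector in $\cH_A\otimes\cH_B\otimes(\C^D)^{\otimes\partial U_+}$ and normalized, is a purification $\psi$ of $\rho$. By part (4), $\|M^{1/2}-\Id\|_\iy\leq D^{-\theta}$. Hence $\psi$ is within distance $2D^{-\theta}$ of the vector $V/\|V\|_2$.

Divide $U_+\cup\{A,B\}$ into a part containing $A$ and a part containing $B$, with $w_+$ edges between them. Assign an edge of $\partial U_+$ to $A'$ if it has an end in the first part, and to $B'$ otherwise. Then the vector $V$ has Schmidt rank at most $D^{w_+}$ for the cut $AA':BB'$. All dimensions are at most $D^{2|\cE|}$, so Fannes' continuity inequality \cite{fannes} gives
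\[ S(\psi_{AA'})\leq w_+\log D+KD^{-\theta}\log D\leq w_+\log D+1. \qedhere\]
\end{proof}

\section{Background on permutations and paths}
\label{sec:permutations}

For $\pi\in\fS_m$, let $\#\pi$ be its number of cycles and let $|\pi|=m-\#\pi$. The quantity $|\pi^{-1}\pi'|$ is the distance between $\pi$ and $\pi'$ in the Cayley graph generated by the transpositions. A permutation $\pi$ moves at most $2|\pi|$ points. In particular, $|\pi|\geq m/2$ if $\pi$ has no fixed point.

The \emph{defect} of $\beta\in\fS_m$ with respect to $(\pi,\pi')$ is the nonnegative integer
\[ |\pi^{-1}\beta|+|\beta^{-1}\pi'|-|\pi^{-1}\pi'| .\]
The following estimate is stated in \cite[Section 3]{mon} for $\pi=\id$. The general case follows by translation.

\begin{lemma}[Montanaro]\label{lem:montanaro}
For all $\pi,\pi'\in\fS_m$ and every integer $\delta\geq0$, at most $4^{m-1}m^{3\delta/2+1}$ permutations have defect $\delta$.
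\end{lemma}

We also use Menger's theorem: the largest number of edge-disjoint paths between two disjoint sets of vertices equals the least number of edges separating them. The use of such paths to evaluate moments of random networks is standard; see \cite{cnz,fln}.

A \emph{labelling} of a network assigns a permutation $\alpha_x\in\fS_m$ to every vertex $x$, terminals included. Its \emph{length} is
\[ \ell(\alpha)=\sum_{xy\in\cE}|\alpha_x^{-1}\alpha_y| .\]

\begin{lemma}\label{lem:counting}
Consider a network with at most $n$ bulk vertices, each joined by a path to a terminal. Let $m\geq2$ and $D\geq2m^{3n}$. Label every terminal by one of two permutations $\pi,\pi'\in\fS_m$. Suppose that there are $q$ edge-disjoint paths, each going from a terminal labelled $\pi$ to a terminal labelled $\pi'$. Then
\[ \sum_\alpha D^{-\ell(\alpha)}\leq2\cdot8^{mn}D^{-q|\pi^{-1}\pi'|},\]
where the sum is over all labellings which extend that of the terminals.
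\end{lemma}

\begin{proof}
By the triangle inequality, each of the $q$ paths contributes at least $|\pi^{-1}\pi'|$ to $\ell(\alpha)$. Write
\[ \ell(\alpha)=q|\pi^{-1}\pi'|+\Delta,\qquad\Delta=\Delta_1+\Delta_2,\]
where $\Delta_1\geq0$ is the total excess of the paths and $\Delta_2$ is the contribution of the other edges.

The label of a terminal, or of a vertex on one of the paths, has defect at most $\Delta_1$. Any other vertex is joined to such a vertex by edges outside the paths. Its label therefore has defect at most $\Delta_1+2\Delta_2\leq2\Delta$. By Lemma \ref{lem:montanaro}, at most $4^mm^{3\Delta+1}\leq8^mm^{3\Delta}$ permutations have defect at most $2\Delta$. The sum is thus at most
\[ D^{-q|\pi^{-1}\pi'|}\,8^{mn}\sum_{\Delta\geq0}(m^{3n}/D)^\Delta ,\]
and the last series is at most $2$.
\end{proof}

\section{Moment formulas for centered networks}
\label{sec:moments}

Consider any network, with vector $\Psi$, and fix a permutation $\pi_t\in\fS_m$ for each terminal $t$. Let $Z_1,\dots,Z_m$ be operators on $\bigotimes_t\cH_t$. We write $\langle Z_1,\dots,Z_m\rangle_\pi$ for the number obtained by contracting, for every $t$ and $k$, the row index of $Z_k$ in $\cH_t$ with the column index of $Z_{\pi_t(k)}$ in $\cH_t$. In this section, all labellings satisfy $\alpha_t=\pi_t$ at the terminals.

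\begin{proposition}\label{prop:wick}
For all subsets $J_1,\dots,J_m$ of $\cV$,
\[ \E\big\langle\E_{J_1}\Psi\Psi^*,\dots,\E_{J_m}\Psi\Psi^*\big\rangle_\pi=\sum_\alpha D^{-\ell(\alpha)},\]
where the sum is over the labellings such that $\alpha_v(k)=k$ whenever $v\in J_k$.
\end{proposition}

\begin{proof}
In the $k$th operator, expand $\Psi$ as a sum over $i^k\in[D]^\cE$ and $\Psi^*$ as a sum over $j^k\in[D]^\cE$. The expectation factorizes over the bulk vertices. By the Wick formula, the factor at $v$ is
\[ \prod_{k:\,v\in J_k}\mathbf 1\{i_v^k=j_v^k\}\ \E\prod_{k:\,v\notin J_k}T_v(i_v^k)\overline{T_v(j_v^k)}
=\sum_{\alpha_v}\prod_{k=1}^m\mathbf 1\{i_v^k=j_v^{\alpha_v(k)}\},\]
where $\alpha_v$ runs over the permutations fixing every $k$ with $v\in J_k$. The contraction at a terminal imposes constraints of the same form, with $\alpha_t=\pi_t$.

For a given labelling, the constraints on the $2m$ indices of an edge $xy$ have $D^{\#(\alpha_x^{-1}\alpha_y)}$ solutions. The normalization of $\Psi$ contributes a factor $D^{-m}$ for each edge.
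\end{proof}

We use three consequences, in which all the operators $Z_k$ are equal to the same $Z$. In each case $\E\langle Z,\dots,Z\rangle_\pi$ is the sum of $D^{-\ell(\alpha)}$ over the labellings described.
\begin{enumerate}
\item[(a)] For $Z=\E_J\Psi\Psi^*$, those with $\alpha_v=\id$ for all $v\in J$.
\item[(b)] For $Z=\prod_{v\in\cV}(1-\E_{\{v\}})\Psi\Psi^*$, those in which no $\alpha_v$, $v\in\cV$, has a fixed point.
\item[(c)] For $Z=(1-\E)\Psi\Psi^*$, those in which the $\alpha_v$, $v\in\cV$, have no common fixed point.
\end{enumerate}
Indeed, (a) is a special case of the proposition. In (b), expanding by multilinearity gives a labelling the weight $\prod_{v,k}(1-\mathbf 1\{\alpha_v(k)=k\})$. In (c), the weight is $\prod_k(1-\prod_v\mathbf 1\{\alpha_v(k)=k\})$. For a single vertex, (b) is the cancellation found in \cite[Section 6]{an}.

Two choices of terminal labels will occur. If some terminals are labelled by the cycle $\xi=(1\,2\cdots m)$ and the others by $\id$, then $\langle Z,\dots,Z\rangle_\pi$ is the trace of the $m$th power of the marginal of $Z$ on the former terminals.

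For the second choice, let $m=2p$, and consider three terminals $A,B,F$ with labels
\[ \gamma_A=(2\,3)(4\,5)\cdots(2p\ 1),\qquad\gamma_B=(1\,2)(3\,4)\cdots(2p-1\ 2p),\qquad\id .\]
Suppose that $H=\tr_FZ$ is Hermitian, so that $\overline{(H^R)_{aa',bb'}}=H_{a'b',ab}$. Writing out the matrix product then shows that
\begin{equation}\label{eq:realigned-moment}
\langle Z,\dots,Z\rangle_\pi=\tr\big(H^R(H^R)^*\big)^p .
\end{equation}
Note that $|\gamma_A|=|\gamma_B|=m/2$. The product $\gamma_A^{-1}\gamma_B$ has two cycles, so $|\gamma_A^{-1}\gamma_B|=m-2$.

\section{Proof of Theorem \ref{thm:norms}}
\label{sec:proof-norms}

For parts (1)--(3) we take $m=2\lceil\log D\rceil$, so that $D\geq2m^{3n}$ when $D$ is large. For a random variable $W\geq0$ and numbers $u>0$, $h\geq0$, Markov's inequality gives
\begin{equation}\label{eq:markov}
\E W^m\leq2\cdot8^{mn}D^hu^m\quad\Longrightarrow\quad\P\big(W>8^ne^{h/2+1}u\big)\leq2D^{-2}.
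\end{equation}

\subsection*{Part (1)}
We work in the inner network of $U_-$, whose terminals are $A,B,F$. By \eqref{eq:realigned-moment} and (b),
\[ \E\|(\omega^\circ)^R\|_\iy^m\leq\sum_\alpha D^{-\ell(\alpha)},\]
where the terminals have labels $\gamma_A,\gamma_B,\id$ and no bulk label has a fixed point. The other end of each of the $c$ edges at $F$ is a bulk vertex, $A$ or $B$. In all cases its label has no fixed point. These edges therefore contribute at least $cm/2$ to $\ell(\alpha)$.

Now delete $F$ and its edges, and drop the condition on fixed points. What remains is the subgraph induced on $U_-\cup\{A,B\}$. Each of its components contains $A$ or $B$. Otherwise we could remove a component from $U_-$ without increasing $|\partial U_-|$, contradicting the minimality of $U_-$. By Menger's theorem, this subgraph contains $w_-$ edge-disjoint paths from $A$ to $B$. Lemma \ref{lem:counting} gives
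\[ \E\|(\omega^\circ)^R\|_\iy^m\leq2\cdot8^{mn}D^{-cm/2-w_-(m-2)},\]
and we conclude by \eqref{eq:markov}.

\subsection*{Part (2)}
It suffices to bound $\|\E_J\omega\|_\iy$ for each nonempty $J\subset U_-$. By (a), $\E\tr(\E_J\omega)^m$ is a sum over labellings of the inner network in which $A,B$ have label $\xi$ and the vertices of $J\cup\{F\}$ have label $\id$. We regard the vertices of $J$ as terminals.

A set of edges separating $\{A,B\}$ from $J\cup\{F\}$ contains $\partial U$ for some $U\subset U_-\setminus J$. Since $U_-$ is the smallest wedge, $|\partial U|\geq c+1$. By Menger's theorem and Lemma \ref{lem:counting},
\[ \E\tr(\E_J\omega)^m\leq2\cdot8^{mn}D^{-(c+1)(m-1)} .\]
The claim follows from \eqref{eq:markov}.

\subsection*{Part (3)}
In the full network there are $c$ edge-disjoint paths from $\{A,B\}$ to $C$. The same argument gives $\|\tr_C\Psi\Psi^*\|_\iy\leq KD^{-c}$ with probability at least $1-2D^{-2}$.

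Next, apply Proposition \ref{prop:wick} with one copy and then with two copies, labelling all terminals by $\id$. Every nonempty set of bulk vertices has an edge leaving it, so
\[ \E\|\Psi\|^2=1,\qquad\E\|\Psi\|^4\leq1+2^n/D .\]
By Chebyshev's inequality, $\|\Psi\|^2\geq1/2$ with probability at least $1-K/D$.

\subsection*{Part (4)}
We treat together the inner network of $U_-$ and the outer network of $U_+$. Call the merged terminal $F$ and the other terminals the \emph{outputs}. In both networks $F$ has degree $c$. Moreover, at least $c+1$ edges leave $J\cup\{F\}$ for every nonempty set $J$ of bulk vertices, because $U_-$ is the smallest wedge and $U_+$ the largest.

The matrix $N=D^cV^*V$ is the transpose of $D^c$ times the marginal on $F$, and $\E N=\Id$. If there is no bulk vertex, then $N=\Id$. Otherwise take $m=4n(c+1)$, which is even. By (c),
\[ \E\tr(N-\Id)^m=D^{cm}\sum_\alpha D^{-\ell(\alpha)},\]
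where $F$ has label $\xi$, the outputs have label $\id$, and the bulk labels have no common fixed point. For each such labelling, some bulk label $\alpha_v$ moves at least $m/n$ points, so that $|\alpha_v|\geq m/(2n)$.

Add an auxiliary edge from $F$ to $v$. In the new graph, $c+1$ edges are needed to separate $F$ from the outputs. Hence there are $c+1$ edge-disjoint simple paths from $F$ to the outputs, and one of them starts with the auxiliary edge. Removing that edge leaves $c$ paths from $F$ and one path from $v$. Consequently
\[ \ell(\alpha)\geq c(m-1)+|\alpha_v|\geq c(m-1)+\frac m{2n} .\]
It follows that $\E\tr(N-\Id)^m\leq(m!)^nD^{c-m/(2n)}$, and so
\[ \P\big(\|N-\Id\|_\iy>D^{-\theta}\big)\leq(m!)^nD^{c-m/(4n)}=\frac{(m!)^n}D .\]
This completes the proof of Theorem \ref{thm:norms}. \qed

\section{Purifying random induced states}
\label{sec:induced}

For a single tensor, we can let the dimension $s$ of the environment be proportional to that of the system. Let $G$ be a $d^2\times s$ matrix of independent standard complex Gaussian variables, and let $W=GG^*$. Then $\rho=W/\tr W$ is a random induced state on $\C^d\otimes\C^d$.

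\begin{theorem}\label{thm:induced}
There are absolute constants $t_0,K>0$ with the following property. If $1\leq s\leq t_0d^2$, then with probability tending to $1$ as $d\to\iy$,
\[ \Big(1-\frac8{\log(d^2/s)}\Big)\log d-K\ \leq\ E_P^\iy(\rho)\ \leq\ E_P(\rho)\ \leq\ \log d ,\]
while the mutual information of $\rho$ is at most $\log(16d^2/s)$.
\end{theorem}

In particular, $E_P^\iy(\rho)\sim\log d$ whenever $s=o(d^2)$.

\begin{proof}
The upper bound is obtained by taking $A'$ trivial. Put $t=s/d^2$. If $t_0<e^{-8}$ is small enough, then all singular values of $G$ lie in $[d/2,2d]$ with probability tending to $1$. This is the usual net estimate \cite[Theorem 5.39]{ver}, whose proof also applies to complex entries. On this event, $P\leq4W/d^2$ and $\|\rho\|_\iy\leq16/s$. Hence $S(\rho)\geq\log(s/16)$, which gives the bound on the mutual information.

Let $Q=(W-s\Id)^R/(d\sqrt s)$. The moment formula of \cite[Section 6]{an} reads
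\[ \E\tr(QQ^*)^p=\sum_\alpha s^{p-|\alpha|}\,d^{\,2p-|\gamma_A^{-1}\alpha|-|\alpha^{-1}\gamma_B|},\]
where $\alpha$ runs over the permutations in $\fS_{2p}$ without fixed points. For these, $s^{p-|\alpha|}\leq1$. Take $p=\lceil\log d\rceil$, and apply Lemma \ref{lem:counting} with $D=d$ to a path with one bulk vertex. This gives $\E\tr(QQ^*)^p\leq2\cdot8^{2p}d^2$. By \eqref{eq:markov}, $\|Q\|_\iy$ is bounded by an absolute constant with probability tending to $1$. (For closely related norm bounds, see \cite{pisier}.)

We apply Proposition \ref{prop:criterion} to
\[ X=\frac4{d^2}(W-s\Id),\qquad Y=4t\,\Id .\]
We have $X^R=4\sqrt t\,Q$ and $\|Y^R\|_\iy=4td$. We may therefore take $a=16$, $b=\sqrt t$, $x=K\sqrt t$ with $K\geq4$, and $y=xd$. For $\e=8/\log(1/t)$ we have $\e<1$ and $2a^{1-\e}b^\e\leq32e^{-4}<1$. Thus
\[ E_P^\iy(\rho)\geq\frac12\log\frac s{16}-\log(2K\sqrt t)-\e\log d=(1-\e)\log d-\log(8K). \qedhere\]
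\end{proof}

\end{document}
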